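# Random Reshuffling: Large Stepsizes without Convexity

Claude

*Autonomous unpublished manuscript*

## Abstract

When the $n$ losses of a finite sum are convex and $L$-smooth, Random Reshuffling (RR) is known to match or improve on Stochastic Gradient Descent (SGD) at all standard stepsizes. Without convexity, the guarantees that compete with SGD need a stepsize of order $1/(Ln)$, and hence a number of epochs proportional to $n$. We remove this restriction and identify the parameter that governs larger stepsizes. It is the *effective rank* $r$ of a single loss, which never exceeds the dimension and equals one for generalized linear models. For every stepsize $\gamma\le 1/(4L)$, the mean squared gradient norm over $N\ge1/(\gamma L)$ steps of RR is
$$O\Big(\frac{\Delta}{\gamma N}+r\,\gamma L\sigma^2\min\{1,\gamma Ln\}\Big),$$
where $\Delta$ is the initial gap and $\sigma$ bounds a noise moment of any fixed order above two. Bounded variance costs a further factor $\log^2 n$. Thus, for bounded $r$, the non-convex rate of RR is at least as good as that of SGD at every accuracy, in any dimension and without bounded gradients. A lower bound shows that for large $n$ the factor $r$ is necessary up to logarithms. For mean-field neural networks of fixed depth, we also obtain the rate of SGD up to one logarithm, independently of the widths. The main proof bounds how much the iterate can learn about the samples it has not yet used.

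## 1 Introduction

This paper concerns the problem
$$\min_{x\in\mathbb R^d}\Big[f(x)=\frac1n\sum_{j=1}^n f_j(x)\Big],\tag{1}$$
where the losses $f_j$ are smooth but need not be convex. In machine learning, (1) is usually solved by passing over shuffled data a modest number of times, with a stepsize that does not shrink like $1/n$. We ask when this practice is as safe as sampling with replacement.

### 1.1 Random Reshuffling

> **Algorithm 1: Random Reshuffling (RR).** Given $\gamma>0$ and $x_0$, for $t=0,1,\dots$:
> 1. Draw a fresh uniform permutation $\pi_0,\dots,\pi_{n-1}$ of $[n]=\{1,\dots,n\}$ and set $x_t^0=x_t$.
> 2. For $i=0,\dots,n-1$, set $x_t^{i+1}=x_t^i-\gamma\nabla f_{\pi_i}(x_t^i)$.
> 3. Set $x_{t+1}=x_t^n$.

SGD takes the same steps with independent uniform indices. A step of RR follows, in conditional expectation, the mean gradient of the losses that remain in the epoch. At a fixed point this mean is close to $\nabla f$. The iterate, however, was computed from exactly the other losses, so it may have moved to a place where the remaining ones are unrepresentative.

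### 1.2 Brief literature review

Bottou (2009) asked for an explanation of the speed of RR. For convex losses, Nagaraj et al. (2019) and Mishchenko et al. (2020) proved rates that beat SGD after sufficiently many epochs, and Cha et al. (2023) gave lower bounds. Liu (2026) showed that RR dominates SGD for every reasonable stepsize and any number of epochs. Chen and Zhang (2026) study the last iterate at such stepsizes. Convexity helps because gradient steps are non-expansive, so exchanging two samples barely moves the iterate. Without it, the exchange can be amplified by $\exp(\gamma Ln)$ within one epoch (Hardt et al., 2016).

The closest non-convex result is Theorem 4 of Mishchenko et al. (2020); see also Nguyen et al. (2021). It requires $\gamma\le1/(2Ln)$. The tuned stepsize of SGD meets this condition only if the run lasts $\Omega(nL\Delta/\sigma^2)$ epochs. Koloskova et al. (2024) allow stepsizes of order $1/L$ for arbitrary orders, but their noise term is then $n$ times that of SGD. To our knowledge, no earlier guarantee matches SGD at these stepsizes, even for non-convex losses of a linear predictor.

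## 2 Contributions

### 2.1 Convergence rates at the stepsizes of SGD

- **Upper bound.** Theorem 1 covers every $\gamma\le1/(4L)$ and allows stopping inside an epoch. Its noise term is $O(r)$ times that of SGD, whatever $n$ and $d$ are.
- **Lower bound.** Theorem 2 shows that, for large $n$, the linear dependence on $r$ is sharp up to logarithms.
- **Neural networks.** The effective rank of a network can grow with its width. Theorem 3 uses the layered structure to remove this dependence.

**Table 1.** Non-convex guarantees. The last column counts gradient evaluations needed to reach gradient norm $\varepsilon$, in units of $L\Delta/\varepsilon^2$. Constants are omitted. Our rows assume a noise moment above two, or hold up to $\log^2n$ under bounded variance.

| Method | Largest $\gamma$ | Noise term | Complexity |
|---|---|---|---|
| SGD (Ghadimi and Lan, 2013) | $1/L$ | $\gamma L\sigma^2$ | $1+\frac{\sigma^2}{\varepsilon^2}$ |
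| RR (Mishchenko et al., 2020) | $1/(Ln)$ | $\gamma^2L^2n\sigma^2$ | $n+\frac{\sqrt n\sigma}{\varepsilon}$ |
| RR (Koloskova et al., 2024) | $1/L$ | $n\gamma L\sigma^2\min\{1,\gamma Ln\}$ | $1+n\min\{\frac{\sigma^2}{\varepsilon^2},\frac\sigma\varepsilon\}$ |
| RR (this work) | $1/L$ | $r\gamma L\sigma^2\min\{1,\gamma Ln\}$ | $\min\{1+\frac{r\sigma^2}{\varepsilon^2},\,n+\frac{\sqrt n\sigma}{\varepsilon}\}$ |
| RR (this work, $r=O(1)$) | $1/L$ | $\gamma L\sigma^2\min\{1,\gamma Ln\}$ | $1+\min\{\frac{\sigma^2}{\varepsilon^2},\frac{\sqrt n\sigma}{\varepsilon}\}$ |

### 2.2 Information in place of stability

Expansion factors multiply along a trajectory, but the information needed to follow the trajectory is only the sum of their logarithms. We construct an *observer* that stays close to RR while learning about $\gamma rL$ nats per step. It knows little about which samples remain, so those samples are nearly unbiased in its vicinity.

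Several ideas behind this argument come from elsewhere. The cost of tracking unstable dynamics is the subject of data-rate theorems in control (Tatikonda and Mitter, 2004), and steering a noisy copy by feedback is the idea of asymptotic coupling (Hairer, 2002). Information bounds on bias appear in Xu and Raginsky (2017), with virtual noise in Neu et al. (2021). Trade-offs between distance and divergence appear in Feldman et al. (2018) and Sefidgaran et al. (2022). We also use Gaussian perturbations in the manner of Catoni and Giulini (2017). The new step is an observer whose sampling law is tilted so as to cancel the drift caused by sampling without replacement.

## 3 Convergence theory

Write $x^{(nt+i)}=x_t^i$, $\Delta=f(x_0)-\inf f$, and $\xi_j(x)=\nabla f_j(x)-\nabla f(x)$. We measure the error after $N$ steps by
$$\mathcal E_N=\frac1N\sum_{k=0}^{N-1}\mathbb E\|\nabla f(x^{(k)})\|^2 .$$

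**Assumption 1.** Each $\nabla f_j$ is $L$-Lipschitz, and $f$ is bounded below.

**Assumption 2.** For some $p\in(2,\infty]$ and $\sigma>0$, we have $\big(\frac1n\sum_j\|\xi_j(x)\|^p\big)^{1/p}\le\sigma$ for all $x$. We put $\eta=1-2/p$.

Bounded noise gives $\eta=1$, and a bounded fourth moment gives $\eta=1/2$. If only the variance is bounded, by $B^2$, then the assumption holds for every $\eta\in(0,1]$ with $\sigma^2=n^\eta B^2$. For $n\ge3$ we may then take $\eta=1/\log n$ and $\sigma^2=eB^2$.

**Definition 1 (Effective rank).** Problem (1) has effective rank at most $r\ge1$ if $f_j=h+\phi_j$, where $h$ is convex and $L$-smooth, and there are matrices $0\preceq A_j\preceq LI$ with $\operatorname{tr}A_j\le rL$ such that
$$\langle\nabla\phi_j(x)-\nabla\phi_j(y),v\rangle\le\|x-y\|_{A_j}\|v\|_{A_j}\qquad\text{for all }x,y,v.\tag{2}$$

Here $\|v\|_A^2=v^\top Av$. For twice differentiable losses, (2) says $-A_j\preceq\nabla^2\phi_j\preceq A_j$. This is matrix smoothness, as used for example by Safaryan et al. (2021).

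Every problem satisfying Assumption 1 has $r\le d$: take $h=0$ and $A_j=LI$. If $\phi_j$ is $L$-smooth and depends on $x$ only through $k$ linear forms, then $r\le k$: let $A_j$ be $L$ times the projection onto their span. The forms may vary with $j$, so the Hessian of $f$ may have full rank. In particular, $r=1$ for $f_j(x)=\ell_j(\langle a_j,x\rangle)+h(x)$ with arbitrary smooth $\ell_j$.

### 3.1 Main result: objectives of bounded effective rank

Fix an epoch, condition on its starting point, and drop the index $t$. Before step $i$, the unused set $U_i=\{\pi_i,\dots,\pi_{n-1}\}$ has $m=n-i$ elements. The bias of the step is $b_{U_i}(x^i)$, where
$$b_U(x)=\frac1{|U|}\sum_{j\in U}\xi_j(x).$$
By Hölder's inequality, for every $x$ and every set $U$ of size $m$,
$$\|b_U(x)\|^2\le\frac1m\sum_{j\in U}\|\xi_j(x)\|^2\le v_m:=\sigma^2(n/m)^{1-\eta}.\tag{3}$$

The exact value of $x^i$ may determine $U_i$. We therefore measure only what it reveals at a finite resolution.

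**Definition 2 (Leakage).** For a random vector $x$, a random set $U$ and $s>0$, let
$$J_s(x,U)=\inf_y\Big\{\mathrm I(y;U)+\frac{\mathbb E\|x-y\|^2}{2s}\Big\},$$
where $\mathrm I$ is mutual information and $y$ ranges over random vectors coupled with $(x,U)$.

**Proposition 1.** Let Assumptions 1 and 2 hold, with effective rank at most $r$. Put $s_m=\frac{\gamma\sigma^2}{\eta L}(n/m)^{1-\eta/2}$. If $\gamma L\le\eta/1024$, then
$$J_{s_m}(x^i,U_i)\le\frac{91}{\eta}\,\gamma rL\,m\,(n/m)^{3\eta/4}.\tag{4}$$
Moreover, for every $\gamma>0$,
$$\mathbb E\|b_{U_i}(x^i)\|^2\le\frac{3000}{\eta}\,\gamma rL\sigma^2(n/m)^{1-\eta/4}+\frac{16v_m}{m}.\tag{5}$$

The last term in (5) is ordinary sampling error. The first term is the whole price of the dependence between the iterate and the permutation, and it has the form of the noise term of SGD.

**Theorem 1.** Let Assumptions 1 and 2 hold, with effective rank at most $r$. There is an absolute constant $C$ such that, for every $\gamma\le\frac1{4L}$ and $N\ge\frac1{\gamma L}$, Algorithm 1 satisfies
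$$\mathcal E_N\le\frac{8\Delta}{\gamma N}+\frac{C}{\eta^2}\,r\,\gamma L\sigma^2\min\{1,\gamma Ln\}.$$
If $\gamma\le\frac1{4Ln}$, the second term can be replaced by $48\gamma^2L^2n\sigma^2$.

The last sentence is essentially the bound of Mishchenko et al. (2020). The larger stepsizes rest on the following lemma. The standard facts (F1)–(F5) are collected in Appendix A.

**Lemma 1.** In the setting of Proposition 1, let $m=n-i\ge2$, $s>0$, $K\ge1$ and $\gamma KL\le1/256$. For every $\theta\in[\frac{m-1}m,1]$,
$$J_{s/\theta}(x^{i+1},U_{i+1})\le\theta\Big[\Big(1+\frac1{Km}\Big)J_s(x^i,U_i)+40\gamma rL+\frac{7K\gamma^2v_m}{s}\Big].$$

*Proof.* Write $x=x^i$ and $U=U_i$. Fix a coupled $y$ for which $J=\mathrm I(y;U)+\mathbb E\|x-y\|^2/(2s)$ is finite. Given $(x,y,U)$, draw $j=\pi_i$ uniformly from $U$, and let $x^+=x-\gamma\nabla f_j(x)$. For $l\in[n]$, put
$$u=\frac{x-y}{\sqrt s},\qquad g_l=\frac{K\gamma\,\xi_l(y)}{\sqrt s},\qquad M_l=K\gamma A_l .$$
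Then $M_l\preceq I/256$ and $\operatorname{tr}M_l\le K\gamma rL$. Define
$$\Omega_l=-\langle u,g_l\rangle+4\|u\|_{M_l}^2-4\|g_l\|^2,\qquad\Psi=\log\Big(\frac1n\sum_{l=1}^n\exp\Omega_l\Big).$$
These quantities are integrable, since the $g_l$ are bounded and $\mathbb E\|u\|^2<\infty$.

*Step 1: the observer.* Given $(x,y,U)$, draw a vector $w$ independently of $j$ as follows. With probability $1-1/K$, set $w=0$. Otherwise, draw $l\in[n]$ with probability $P_l=\frac1n\exp(\Omega_l-\Psi)$, draw $Z'\sim\mathcal N(-4M_l^{1/2}u,I)$, and set $w=g_l+4M_l^{1/2}Z'$. Let
$$y^+=y-\gamma\nabla f(y)-\sqrt s\,w .$$
If $l$ were uniform and $Z'$ centered, this transition would depend on $y$ alone. Using that transition as the reference in (F2) gives
$$\mathrm I(y^+;U)\le\mathrm I(y;U)+\frac1K\,\mathbb E\sum_lP_l\big(\Omega_l-\Psi+8\|u\|^2_{M_l}\big).\tag{6}$$

*Step 2: the distance.* Let $\delta=\nabla h(x)-\nabla h(y)$ and $\delta_j=\nabla\phi_j(x)-\nabla\phi_j(y)$. Then
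$$u^+:=\frac{x^+-y^+}{\sqrt s}=u-\frac{\gamma\delta}{\sqrt s}-\frac{\gamma\delta_j}{\sqrt s}-\frac{g_j}K+w .$$
Expand $\frac12\|u^+\|^2$, and bound the squared norm of the sum of the four increments by four times the sum of their squared norms.

Convexity and smoothness of $h$ give $\|\delta\|^2\le L\langle\delta,x-y\rangle$, so the terms containing $\delta$ have a non-positive sum. By (2), we have $-\langle\delta_j,x-y\rangle\le\|x-y\|_{A_j}^2$ and $\|\delta_j\|^2\le L\|x-y\|^2_{A_j}$. The terms containing $\delta_j$ therefore total at most $2\gamma\|u\|^2_{A_j}$. With
$$\omega_l(z)=-\langle z,g_l\rangle+2\|z\|_{M_l}^2-5\|g_l\|^2,$$
we obtain
$$\tfrac12\|u^+\|^2\le\tfrac12\|u\|^2+\frac{\omega_j(u)+7\|g_j\|^2}{K}+\langle u,w\rangle+2\|w\|^2.\tag{7}$$

*Step 3: the observer gains $\Psi$.* When the index $l$ is drawn, $w$ has mean $g_l-16M_lu$ and second moment
$$\|g_l-16M_lu\|^2+16\operatorname{tr}M_l\le2\|g_l\|^2+2\|u\|_{M_l}^2+16\operatorname{tr}M_l .$$
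Hence
$$\mathbb E\big[\langle u,w\rangle+2\|w\|^2\big]\le\frac1K\,\mathbb E\sum_lP_l\big(-\Omega_l-8\|u\|_{M_l}^2\big)+32\gamma rL .$$
Add (6) to the expectation of (7), and use $\mathbb E\|g_j\|^2\le K^2\gamma^2v_m/s$ from (3). This gives
$$\mathrm I(y^+;U)+\tfrac12\mathbb E\|u^+\|^2\le J+\frac{\mathbb E\,\omega_j(u)-\mathbb E\Psi}{K}+32\gamma rL+\frac{7K\gamma^2v_m}{s}.\tag{8}$$

*Step 4: the unused samples cost little more than $\Psi$.* Let $z=u+Z$, where $Z$ is an independent standard Gaussian vector. Compare the law of $(y,U,z)$ with the product of the law of $y$, the uniform law of $U$, and $\mathcal N(0,I)$. By the chain rule and convexity, the relative entropy is at most $\mathrm I(y;U)+\frac12\mathbb E\|u\|^2=J$. Under the product law, (F3) shows that
$$\sum_{l\in U}\omega_l(z)-m\log\Big(\frac1n\sum_{l=1}^n\exp\omega_l(z)\Big)$$
has exponential moment at most one. Convexity of $\omega_j$ and (F1) now yield
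$$\mathbb E\,\omega_j(u)\le\mathbb E\,\frac1m\sum_{l\in U}\omega_l(z)\le\frac Jm+\mathbb E\log\Big(\frac1n\sum_{l=1}^n\exp\omega_l(u+Z)\Big).$$
Next, $\omega_l(u+Z)\le\Omega_l-\|g_l\|^2-\langle Z,g_l\rangle+4\|Z\|_{M_l}^2$. By Cauchy–Schwarz and (F4),
$$\mathbb E_Z\exp\omega_l(u+Z)\le\exp(\Omega_l)\det(I-16M_l)^{-1/4}\le\exp(\Omega_l+8\operatorname{tr}M_l).$$
Jensen's inequality then gives
$$\mathbb E\,\omega_j(u)\le\frac Jm+\mathbb E\Psi+8K\gamma rL.\tag{9}$$

*Step 5: forgetting.* Substituting (9) into (8) cancels $\mathbb E\Psi$. Given $(y^+,U)$, the index $j$ is still uniform on $U$. Lemma 2 in Appendix B therefore gives $\mathrm I(y^+;U\setminus\{j\})\le\theta\,\mathrm I(y^+;U)$. Replacing $s$ by $s/\theta$ multiplies the distance term by $\theta$ as well. Taking the infimum over $y$ proves the lemma. ∎

Appendix C solves this recursion and derives Proposition 1, Theorem 1 and the following complexity.

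**Corollary 1.** Under the assumptions of Theorem 1, let $\varepsilon^2\le L\Delta$. With a suitable constant stepsize, $\mathcal E_N\le\varepsilon^2$ for
$$N=O\Big(\frac{L\Delta}{\varepsilon^2}\min\Big\{1+\frac{r\sigma^2}{\eta^2\varepsilon^2},\ n+\frac{\sqrt n\sigma}{\varepsilon}\Big\}\Big).$$
If $r$ and $1/\eta$ are bounded, this is $O\big(\frac{L\Delta}{\varepsilon^2}\big(1+\min\{\frac{\sigma^2}{\varepsilon^2},\frac{\sqrt n\sigma}{\varepsilon}\}\big)\big)$.

**Comparison with SGD.** For $\gamma\le1/L$, SGD satisfies $\mathcal E_N\le\frac{2\Delta}{\gamma N}+\gamma L\sigma^2$ (Ghadimi and Lan, 2013). Its noise term is attained, up to a constant, by the rank-one losses $\frac L2x^2\pm\sigma x$. For bounded $r$ and $1/\eta$, Theorem 1 matches this guarantee up to a constant at every admissible stepsize, and improves its noise term once $\gamma Ln\ll1$. No minimum number of epochs is required.

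### 3.2 A matching lower bound

The factor $r$ reflects the behavior of the algorithm.

**Theorem 2.** There is an absolute constant $c>0$ with the following property. Let $L,\sigma>0$, $r\ge3$, $0<\gamma\le c/L$, $n\ge(\gamma L)^{-4}$ and $T\ge1$, and put $\lambda=\log\frac1{\gamma L}$. There is a problem of effective rank at most $r$, satisfying Assumptions 1 and 2 with $\eta=1/\lambda$, and a starting point with $\Delta\le\gamma^2L\sigma^2nT$, for which RR has
$$\mathcal E_{nT}\ge\frac{c}{\lambda^3}\min\{1,r\gamma L\}\,\sigma^2 .$$

On this problem, SGD with the same stepsize has error at most $3\gamma L\sigma^2$, and Theorem 1 gives $O(\lambda^2r\gamma L\sigma^2)$ for RR. So Theorem 1 is sharp within $O(\lambda^5)$ for all $3\le r\le1/(\gamma L)$, and the gap to SGD persists for any number of epochs.

In the construction, about $\gamma rLn/\lambda$ samples each own a slightly unstable coordinate, which records that the sample was recently used. A sample contributes to one common component of $\nabla f$ only while its record is active. RR rarely visits it during that time. Encoding past samples in the iterate is a known device in lower bounds for SGD (Koren et al., 2022).

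### 3.3 Wide neural networks

Consider inputs with $\|a_j\|\le1$, an activation $\varphi$ such as $\tanh$, and losses $\ell_j$. Assume that $|\varphi|,|\varphi'|,|\varphi''|,|\ell_j'|,|\ell_j''|\le1$. A network of depth $\Lambda\ge2$ with widths $H_1,\dots,H_{\Lambda-1}$ and $H_\Lambda=1$ computes
$$o_c^1=\langle w_c,a_j\rangle,\qquad o_c^{l+1}=\frac1{H_l}\sum_{c'=1}^{H_l}\varphi(W^l_{cc'})\,\varphi(o^l_{c'}),\qquad f_j(x)=\ell_j\big(\varphi(o_1^\Lambda)\big).$$
All parameters $x=(w,W^1,\dots,W^{\Lambda-1})$ are trained. Gradients are taken in the norm
$$\|x\|^2=\frac1{H_1}\sum_c\|w_c\|^2+\sum_l\frac{\|W^l\|_F^2}{H_lH_{l+1}},$$
which is Euclidean after rescaling. This is the mean-field scaling (Nguyen and Pham, 2023). Passing the upper weights through $\varphi$ makes the losses globally smooth. The first layer is unconstrained.

**Theorem 3.** There is a constant $C_\Lambda$, depending only on the depth, such that for all data, widths and starting points, all $\gamma\le1/C_\Lambda$ and all $N\ge1/\gamma$, Algorithm 1 satisfies
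$$\mathcal E_N\le\frac{8\Delta}{\gamma N}+C_\Lambda\,\gamma\log\frac1\gamma .$$

Since $\Delta\le2$, RR reaches gradient norm $\varepsilon$ in $O(\varepsilon^{-4}\log\frac1\varepsilon)$ steps, whatever the sample size, widths and input dimension. Gradients are bounded here, which permits a simpler proof by uniform convergence over the points reachable in one epoch. Shamir (2016) used uniform convergence to analyze sampling without replacement for convex losses, and Foster et al. (2018) developed it for non-convex gradients.

**Limitations.** Our constants are large. Assumption 2 excludes noise that grows with $f(x)-\inf f$, which Mishchenko et al. (2020) allow at small stepsizes. We do not determine the sharp dependence on $r$ for stepsizes between $1/(Ln)$ and $n^{-1/4}/L$. Convex losses can have large effective rank, so Theorem 1 does not contain the result of Liu (2026). Finally, the proofs need a fresh permutation in each epoch and do not cover Shuffle-Once.

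# Appendix

## A Basic facts and notation

Logarithms are natural, and $\mathrm{KL}$ denotes relative entropy.

**(F1)** The Donsker–Varadhan inequality states that $\mathbb E_PF\le\mathrm{KL}(P\|Q)+\log\mathbb E_Q\exp F$.

**(F2)** Suppose that, given $(x,y,U)$, the vector $y'$ has law $P(\cdot\mid x,y)$. For every kernel $Q(\cdot\mid y)$,
$$\mathrm I(y';U)\le\mathrm I(y;U)+\mathrm I(y';x,U\mid y)\le\mathrm I(y;U)+\mathbb E\,\mathrm{KL}\big(P(\cdot\mid x,y)\,\|\,Q(\cdot\mid y)\big).$$
If both kernels apply the same map to latent variables, the last divergence is at most the divergence between the latent laws.

**(F3)** For $c_1,\dots,c_n\ge0$ and a uniform $m$-subset $U$ of $[n]$, Maclaurin's inequality gives $\mathbb E\prod_{l\in U}c_l\le(\frac1n\sum_lc_l)^m$.

**(F4)** For standard Gaussian $Z$ and $0\preceq M\prec I$, we have $\mathbb E\exp\langle Z,g\rangle=\exp(\|g\|^2/2)$ and $\mathbb E\exp(\|Z\|_M^2/2)=\det(I-M)^{-1/2}$. Also $\det(I-M)\ge1-\operatorname{tr}M$, and $\det(I-M)\ge\exp(-2\operatorname{tr}M)$ when $M\preceq I/2$.

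**(F5)** If $f$ is $L$-smooth, $0<\alpha\le1/L$ and $\hat g$ is a random vector, then
$$\mathbb Ef(x-\alpha\hat g)\le f(x)-\frac\alpha2\|\nabla f(x)\|^2+\frac\alpha2\|\mathbb E\hat g-\nabla f(x)\|^2+\frac{L\alpha^2}2\mathbb E\|\hat g-\mathbb E\hat g\|^2 .$$
This follows from the smoothness inequality and the identity $2\langle a,b\rangle=\|a\|^2+\|b\|^2-\|a-b\|^2$.

## B Two lemmas for sampling without replacement

The first lemma is a special case of the entropy contraction of Cryan et al. (2021). We include a direct proof.

**Lemma 2.** Let $U$ be a uniform $m$-subset of $[n]$, jointly distributed with $Y$. If $j$ is uniform on $U$ given $(Y,U)$, then $\mathrm I(Y;U\setminus\{j\})\le\frac{m-1}m\mathrm I(Y;U)$.

*Proof.* List $U$ in a uniformly random order $j_1,\dots,j_m$ with $j_m=j$, and let $c_l=\mathrm I(Y;j_l\mid j_1,\dots,j_{l-1})$. The two informations equal $c_1+\dots+c_{m-1}$ and $c_1+\dots+c_m$. It suffices to show that $c_l\le c_{l+1}$.

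Condition on $(Y,j_1,\dots,j_{l-1})$. Then $j_l$ and $j_{l+1}$ have the same law $P$ on the $k=n-l+1$ remaining indices, and $c_l=\mathbb E\,\mathrm{KL}(P\|\text{uniform})$. Averaging over $j_l$ and using joint convexity of relative entropy gives $c_{l+1}\ge\mathbb E\,\mathrm{KL}\big(P\,\|\,\frac{1-P}{k-1}\big)$. The difference between these two divergences is
$$-\sum_aP_a\log\frac{k(1-P_a)}{k-1}\ge-\log\frac{k(1-\sum_aP_a^2)}{k-1}\ge0,$$
by Jensen's inequality and $\sum_aP_a^2\ge1/k$. ∎

**Lemma 3.** Let $U$ be a uniform $m$-subset of $[n]$, jointly distributed with $y$. Under Assumption 2,
$$\mathbb E\|b_U(y)\|^2\le\frac{16v_m}m\Big(\mathrm I(y;U)+\frac12\Big).$$

*Proof.* By (F1), it suffices to show that $\mathbb E\exp(c\|mb_U(y)\|^2)\le\sqrt2$ for each fixed $y$, where $c=1/(16mv_m)$.

Write $\xi_j=\xi_j(y)$ and $k=\min\{m,n-m\}$. Since $\sum_j\xi_j=0$, the norm of $mb_U(y)$ has the law of $\|\sum_{l\le k}\xi_{a_l}\|$, where $a_1,\dots,a_k,a'_1,\dots,a'_k$ are distinct indices drawn uniformly. Put $u_l=\xi_{a_l}-\xi_{a'_l}$. Then
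$$\mathbb E\Big[\sum_lu_l\ \Big|\ a_1,\dots,a_k\Big]=\frac n{n-k}\sum_l\xi_{a_l},\qquad\sum_l\|u_l\|^2\le4mv_m,$$
where the inequality follows from (3). Swapping any pair $(a_l,a_l')$ preserves the law. Hence, with independent random signs $\epsilon_l$, Jensen's inequality and (F4) give
$$\mathbb E\exp\big(c\|mb_U(y)\|^2\big)\le\mathbb E\exp\Big(\sqrt{2c}\sum_l\epsilon_l\langle Z,u_l\rangle\Big)\le\mathbb E\exp\Big(c\sum_l\langle Z,u_l\rangle^2\Big)\le(1-8cmv_m)^{-1/2}=\sqrt2.\qquad∎$$

## C Proofs for objectives of bounded effective rank (Section 3.1)

### C.1 Proof of Proposition 1

If $\gamma L>\eta/1024$, then (5) follows directly from (3). Assume otherwise.

Let $\mathcal J_m=J_{s_m}(x^{n-m},U_{n-m})$. The starting point is fixed, so $\mathcal J_n=0$. Apply Lemma 1 with $K=4/\eta$, $s=s_m$ and $\theta=(\frac{m-1}m)^{1-\eta/2}$, for which $s/\theta=s_{m-1}$. We have
$$\frac{7K\gamma^2v_m}{s_m}\le28\gamma L,\qquad1+\frac\eta{4m}\le\Big(\frac m{m-1}\Big)^{\eta/4}.$$
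With $\beta=1-3\eta/4$, the lemma gives
$$\frac{\mathcal J_{m-1}}{(m-1)^\beta}\le\frac{\mathcal J_m+68\gamma rL}{m^\beta}.$$
Since $\sum_{l\le n}l^{-\beta}\le n^{1-\beta}/(1-\beta)$, summation proves (4).

Now write $x=x^i$, $U=U_i$ and $\tilde x=x+\sqrt{s_m}Z$, with $Z$ an independent standard Gaussian vector. Apply (F2) with $Q(\cdot\mid y)=\mathcal N(y,s_mI)$ and take the infimum over $y$. This gives $\mathrm I(\tilde x;U)\le\mathcal J_m$.

The common term $h$ cancels in $b_U$. By (2), for every $j$,
$$\mathbb E_Z\|\nabla\phi_j(x)-\nabla\phi_j(\tilde x)\|^2\le Ls_m\operatorname{tr}A_j\le rL^2s_m .$$
Thus $\mathbb E\|b_U(x)-b_U(\tilde x)\|^2\le4rL^2s_m$. Applying Lemma 3 to $\tilde x$, we get
$$\mathbb E\|b_U(x)\|^2\le8rL^2s_m+\frac{32v_m}m\mathcal J_m+\frac{16v_m}m .$$
Substituting (4) proves (5), because $8+32\cdot91\le3000$. ∎

### C.2 The end of an epoch

The term $v_m/m$ in (5) is too large when few samples remain. We treat those last steps together, adapting the epoch argument of Mishchenko et al. (2020).

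**Lemma 4.** Let Assumptions 1 and 2 hold, and let $1\le\tau\le n$ with $\gamma L\tau\le1/4$. Condition on the history up to $z=x^{n-\tau}$, and put $b=b_{U_{n-\tau}}(z)$. Then
$$\mathbb Ef(x^n)+\frac\gamma8\sum_{i=n-\tau}^{n-1}\mathbb E\|\nabla f(x^i)\|^2\le f(z)+2\gamma\tau\|b\|^2+3\gamma^3L^2\tau^2v_\tau .$$

*Proof.* Put $g=\nabla f(z)$ and $V=\sum_{i=n-\tau}^{n-1}\mathbb E\|x^i-z\|^2$. The sum of the next $l$ sampled gradients, all evaluated at $z$, has second moment at most $l^2\|g+b\|^2+lv_\tau$. Smoothness therefore gives
$$\mathbb E\|x^{n-\tau+l}-z\|^2\le2\gamma^2\big(l^2\|g+b\|^2+lv_\tau+lL^2V\big).$$
Sum over $l<\tau$ and use $\gamma^2L^2\tau^2\le1/16$ to obtain
$$L^2V\le\frac\tau8\big(\|g\|^2+\|b\|^2\big)+2\gamma^2L^2\tau^2v_\tau.\tag{10}$$

Write $x^n=z-\gamma\tau\hat g$. Then $\tau\,\mathbb E\|\hat g-g\|^2\le2\tau\|b\|^2+2L^2V$. Applying (F5) to each realization of $\hat g$ gives
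$$\mathbb Ef(x^n)\le f(z)-\frac{\gamma\tau}2\|g\|^2+\gamma\tau\|b\|^2+\gamma L^2V .$$
Also, $\sum_i\mathbb E\|\nabla f(x^i)\|^2\le2\tau\|g\|^2+2L^2V$. Add $\gamma/8$ times this inequality to the preceding one, and substitute (10). ∎

### C.3 Proof of Theorem 1

**Small stepsizes.** Suppose $\gamma\le1/(4Ln)$. Use Lemma 4 with $\tau=n$, for which $b=0$ and $v_n=\sigma^2$. Since $N\ge4n$, the first $\lceil N/n\rceil$ epochs contain at most $2N$ steps. Telescoping over them gives
$$\frac\gamma8N\mathcal E_N\le\Delta+6N\gamma^3L^2n\sigma^2,$$
which is the claim.

**Large stepsizes.** Suppose $\gamma>1/(4Ln)$, so that $\min\{1,\gamma Ln\}\ge1/4$. Define
$$\zeta_m=\frac{\gamma rL\sigma^2}{\eta}(n/m)^{1-\eta/4}.$$
This sequence is decreasing, and
$$\gamma Lv_m\le\zeta_m,\qquad\sum_{m=1}^n\zeta_m\le\frac{4n}{\eta^2}\gamma rL\sigma^2.\tag{11}$$
By (F5) and (3), every step satisfies
$$\mathbb Ef(x^{i+1})+\frac\gamma2\mathbb E\|\nabla f(x^i)\|^2\le\mathbb Ef(x^i)+\frac\gamma2\mathbb E\|b_{U_i}(x^i)\|^2+\frac{\gamma^2Lv_m}2.\tag{12}$$
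If $m\ge1/(8\gamma L)$, then (5) gives $\mathbb E\|b_{U_i}(x^i)\|^2\le3128\,\zeta_m$. The last two terms of (12) are then $O(\gamma\zeta_m)$.

If $N<n/2$, every step has $m>n/2>1/(8\gamma L)$ and $\zeta_m\le2\gamma rL\sigma^2/\eta$. Summing (12) proves the theorem in this case.

Otherwise, let $\tau=\lfloor1/(4\gamma L)\rfloor$, so that $1/(8\gamma L)\le\tau<n$. In each epoch, use (12) while $m>\tau$ and Lemma 4 for the last $\tau$ steps. The expected error in Lemma 4 is $O(\gamma\tau\zeta_\tau)$, which is $O(\gamma\sum_{m\le\tau}\zeta_m)$. By (11),
$$\mathbb Ef(x_{t+1})+\frac\gamma8\sum_{i=0}^{n-1}\mathbb E\|\nabla f(x_t^i)\|^2\le\mathbb Ef(x_t)+O\big(\eta^{-2}n\gamma^2rL\sigma^2\big).$$
Sum over the first $\lceil N/n\rceil$ epochs, which contain at most $2N$ steps, and divide by $\gamma N/8$. ∎

### C.4 Proof of complexity

Let $\gamma$ be the larger of
$$\min\Big\{\frac1{4L},\frac{\eta^2\varepsilon^2}{2CrL\sigma^2}\Big\}\qquad\text{and}\qquad\min\Big\{\frac1{4Ln},\frac\varepsilon{10L\sqrt n\sigma}\Big\}.$$
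In either case, Theorem 1 bounds the noise term by $\varepsilon^2/2$. Take $N=\lceil16\Delta/(\gamma\varepsilon^2)\rceil$, which is at least $1/(\gamma L)$. This proves the first claim of Corollary 1. The second follows because $n\le\sqrt n\sigma/\varepsilon$ whenever $\sigma^2/\varepsilon^2\ge n$. ∎

## D Proof of the lower bound (Section 3.2)

Rescaling the variables and the function values changes $L$ and $\sigma$ arbitrarily. With $\gamma$ rescaled accordingly, it preserves $\gamma L$, $r$, $\mathcal E_N/\sigma^2$ and $L\Delta/\sigma^2$. We may therefore choose $L$ and $\sigma$ conveniently. Throughout, the constant $c$ is taken sufficiently small.

### D.1 The construction

Let $\nu(z)=\operatorname{dist}(z,\mathbb Z)$. Fix a smooth 1-periodic function $\chi:\mathbb R\to[0,1]$ that vanishes where $\nu\le1/8$ and equals one where $\nu\ge1/4$. Fix a smooth compactly supported function $S$ with $S(u)=u$ on $[-1,1]$. Define $V$ and $W$ by $V(0)=W(0)=0$ and
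$$V'(z)=-\nu(z)\mathbf 1_{\{z\le3T\}},\qquad W'(z)=-\min\{1,(3T+1-z)_+\}.$$
Let $C_0\ge1$ be an absolute constant bounding both the gradient norm and the smoothness constant of $(u,z)\mapsto S(u)\chi(z)+W(z)$. Set
$$L=C_0+2,\qquad a=\frac{800\lambda}n,\qquad\rho=\frac a\gamma,\qquad D=\lfloor\min\{n,r/\rho\}\rfloor,\qquad q=\frac Dn .$$
Since $n\ge(\gamma L)^{-4}$, we have $n\ge100$, $a\le1/2$ and $\rho\le1$. Also,
$$q\ge\frac12\min\Big\{1,\frac{\gamma r}{800\lambda}\Big\}\ge e^{-2\lambda}.\tag{13}$$
On $(u,z)\in\mathbb R\times\mathbb R^D$, starting from the origin, consider
$$f_j(u,z)=\frac{u^2}2+\rho\sum_{l=1}^DV(z_l)+\mathbf 1_{\{j\le D\}}\big(S(u)\chi(z_j)+W(z_j)\big).$$

**Smoothness and rank.** Each $f_j$ is $L$-smooth. Take $h=u^2/2$. Let $A_j$ be $\rho$ times the projection onto the $z$ coordinates, plus, if $j\le D$, $C_0$ times the projection onto $(u,z_j)$. Then (2) holds, $A_j\preceq LI$, and $\operatorname{tr}A_j\le r+2L\le rL$.

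**Noise.** Only the last term of $f_j$ depends on $j$. With $\eta=1/\lambda$, the moment in Assumption 2 is thus at most $2C_0q^{1/p}=2C_0q^{(1-\eta)/2}$. By (13), we may take $\sigma=2eC_0\sqrt q$.

**Initial gap.** The functions $V$ and $W$ are bounded below by $-O(T)$. Hence $\Delta=O(T(\rho D+q))=O(Tq\lambda/\gamma)$. This is at most $\gamma^2L\sigma^2nT$, because $n\ge(\gamma L)^{-4}$.

### D.2 The dynamics

The coordinate $u$ stays in $[-1,0]$, since its update is
$$u\mapsto(1-\gamma)u-\gamma\mathbf 1_{\{j\le D\}}\chi(z_j).$$
As long as $z_l\le3T$, a step with $j\ne l$ applies the *free map* $z_l\mapsto z_l+a\nu(z_l)$. A visit to sample $l$ adds $\gamma(1-u\chi'(z_l))$ to this update. The free map never crosses an integer, and a visit moves $z_l$ by at most one. So $z_l\le3T$ throughout the first $T$ epochs.

Between two integers, the free map first multiplies $\nu$ by $1+a$ and then, past the midpoint, by $1-a$. For $\delta<1/2$, a free orbit therefore has at most $2+\frac3a\log\frac1{2\delta}$ points with $\nu>\delta$. In particular, it has

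- at most $8\lambda/a=n/100$ points with $\nu>\gamma/4$, and
- at most $7/a$ points with $\chi>0$.

Call a visit to $l$ *good* if $\nu(z_l)\le\gamma/4$ at that time. After a good visit, $z_l$ lies in $\mathbb Z+[3\gamma/4,3\gamma/2]$. Within $n/100$ further free steps, it comes within $\gamma/4$ of the next integer, and it stays there until its next visit. Its increments are at most $a/2$, so on the way it spends at least $1/(2a)$ steps where $\chi=1$.

### D.3 Proof of Theorem 2

Fix an epoch and $l\le D$. Let $i_l$ be the position of $l$ in the permutation, and let $\bar z^i$ be the free orbit from the value of $z_l$ at the start of the epoch. Then $i_l$ is uniform and independent of $\bar z$, and $z_l^i=\bar z^i$ for $i\le i_l$. Each visit is therefore good with probability at least $0.99$. Define
$$X_l=\frac1n\sum_{i=0}^{n-1}\chi(z_l^i)-\chi(z_l^{i_l}).$$

Consider first the terms with $i\le i_l$. Conditionally on $\bar z$,
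$$\mathbb E\Big[\frac1n\sum_{i\le i_l}\chi(\bar z^i)-\chi(\bar z^{i_l})\Big]=-\frac1n\sum_{i=0}^{n-1}\frac in\chi(\bar z^i)\ge-\frac7{an}.$$
If this is the first epoch, or if the previous visit was good, then $\chi(\bar z^i)=0$ for $i\ge n/100$, and the bound improves to $-0.07/(an)$. The unconditional expectation is thus at least $-0.14/(an)$.

The terms with $i>i_l$ are non-negative. With probability at least $0.97$, the visit is good and $i_l+n/100\le n-1$. In that event they contribute at least $1/(2an)$. Consequently,
$$\mathbb EX_l\ge\frac{0.485-0.14}{an}\ge\frac1{2400\lambda}.$$

Over one epoch, the differences $\partial_uf(x^i)-\partial_uf_{\pi_i}(x^i)$ sum to $\sum_{l\le D}X_l$. Over all $T$ epochs, the sampled derivatives $\partial_uf_{\pi_i}(x^i)$ sum to $-u^{(nT)}/\gamma\ge0$. Therefore
$$\frac1{nT}\sum_{k<nT}\mathbb E\,\partial_uf(x^{(k)})\ge\frac q{2400\lambda}.$$
Jensen's inequality gives $\mathcal E_{nT}\ge q^2/(2400\lambda)^2$. Substituting $\sigma^2=4e^2C_0^2q$ and (13) completes the proof. ∎

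## E Proof for neural networks (Section 3.3)

Here $C$ denotes constants that depend only on $\Lambda$. Define the backward signals
$$\beta_1^\Lambda=\ell_j'\big(\varphi(o_1^\Lambda)\big),\qquad\beta^l_{c'}=\frac1{H_{l+1}}\sum_c\beta_c^{l+1}\varphi'(o_c^{l+1})\varphi(W^l_{cc'}).$$
In the chosen norm, the blocks of $\nabla f_j$ are
$$\nabla_{w_c}f_j=\beta_c^1\varphi'(o_c^1)\,a_j,\qquad\nabla_{W^l_{cc'}}f_j=\beta_c^{l+1}\varphi'(o_c^{l+1})\varphi'(W^l_{cc'})\varphi(o^l_{c'}).\tag{14}$$
All scalar factors lie in $[-1,1]$, so $\|\nabla f_j\|^2\le\Lambda$. By induction through the forward and backward passes, each layer of factors changes by at most $C\|x-x'\|$ in root mean square when $x$ is replaced by $x'$. Hence the losses are $L$-smooth for some $L\ge1$ depending only on $\Lambda$.

For $\gamma\le1/(4Ln)$, the last statement of Theorem 1 proves the claim. Assume from now on that $\gamma>1/(4Ln)$.

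**The reachable set.** Condition on the start of an epoch. Each sample is used once, so by (14) the iterates stay in the deterministic set
$$\mathcal X=\Big\{x:\ w_c-w_c^0\in\Big\{\gamma\sum_jt_ja_j:\ |t_j|\le1\Big\}\text{ for all }c\Big\}.$$
Consider functions $Q(x,v,j)\in[-1,1]$, where $x\in\mathcal X$ and $v$ lies in the unit ball of the input space. With independent uniform indices $j_k$ and signs $\epsilon_k$, let
$$\mathfrak R(Q)=\mathbb E\sup_{x,v}\Big|\frac1m\sum_{k=1}^m\epsilon_kQ(x,v,j_k)\Big|.$$

**The first layer.** Fix $j_1,\dots,j_m$. Let $A$ have rows $a_j^\top/\sqrt n$ and let $B$ have rows $a_{j_k}^\top/\sqrt m$. Both have Frobenius norm at most one. As $x$ ranges over $\mathcal X$, the vector $Bw_c$ stays in a translate of the image of the unit ball under $\gamma nBA^\top$. The semi-axes $\lambda_l$ of this ellipsoid sum to at most $\gamma n\|B\|_F\|A\|_F\le\gamma n$.

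Discard the axes shorter than $\delta$ and compare volumes. This covers the ellipsoid at radius $2\delta$ by a set whose cardinality has logarithm at most
$$\sum_{\lambda_l\ge\delta}\log\frac{3\lambda_l}\delta\le\frac{3\gamma n}\delta .$$
The functions $\varphi$ and $\varphi'$ are bounded by one and 1-Lipschitz. Dudley's entropy integral (Boucheron et al., 2013) therefore gives, for $Q=\varphi(o_c^1)$ and $Q=\varphi'(o_c^1)$,
$$\mathfrak R(Q)\le\frac1{\sqrt m}+\frac C{\sqrt m}\int_0^2\sqrt{\frac{\gamma n}\delta}\,d\delta\le C\sqrt{\frac{\gamma n}m}.\tag{15}$$

**The other factors.** Functions independent of $j$, as well as $\langle v,a_j\rangle$, have $\mathfrak R\le1/\sqrt m$. We use three standard rules (Bartlett and Mendelson, 2002):

- The complexity of an average is at most the largest complexity of its terms.
- Composition with 1-Lipschitz maps into $[-1,1]$, which may depend on $j$, gives complexity at most $2\mathfrak R+1/\sqrt m$.
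- A product has complexity $O(\mathfrak R(Q)+\mathfrak R(Q')+1/\sqrt m)$, by contraction and the identity $QQ'=(\frac{Q+Q'}2)^2-(\frac{Q-Q'}2)^2$.

The expressions (14) use these operations to depth $O(\Lambda)$. So the final bound in (15) holds for every $Q=\langle v,\nabla_{w_c}f_j\rangle$ and every $Q=\nabla_{W^l_{cc'}}f_j$.

**The bias.** For each such $Q$, let $Y_Q$ be the supremum over $(x,v)$ of the absolute difference between its mean over $U_i$ and its mean over $[n]$. The expectation of a convex function of a sample sum is no larger without replacement than with replacement (Hoeffding, 1963; see Gross and Nesme, 2010, for vectors). With replacement, symmetrization bounds the mean of $Y_Q$ by $2\mathfrak R(Q)$, and the Efron–Stein inequality bounds its variance by $1/m$. Hence $\mathbb EY_Q^2\le C\gamma n/m$.

The squared norm of the bias is at most a sum of $\Lambda$ averages of such $Y_Q^2$. It is also at most $4\Lambda$. Thus
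$$\mathbb E\|b_{U_i}(x^i)\|^2\le C\min\{1,\gamma n/m\}.$$
The right side is non-decreasing during the epoch. Its average over any initial segment is therefore at most its average over the whole epoch, which is at most $C\gamma(1+\log\frac1\gamma)$. Summing (12), with $v_m\le4\Lambda$, proves Theorem 3. ∎
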